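\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs,enumerate}
\usepackage[scale=.8]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\levy}{L\'evy}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

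\title[L\'evy processes and non-negative Ricci curvature]{The Liouville property of L\'evy processes on manifolds with non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Yau's Liouville theorem from Brownian motion to isotropic unimodal \levy{} processes on a complete Riemannian manifold with non-negative Ricci curvature. Bounded harmonic functions are constant if the \levy{} measure integrates $|z|^{1/(\log\log|z|)^{\gamma}}$ at infinity for some $\gamma<1$, in particular if it has a moment of positive order. The value $\gamma=1$ is critical: in contrast to the Choquet--Deny theorem, the Liouville property fails on a manifold of positive Ricci curvature for a process satisfying this condition for every $\gamma>1$. Under Euclidean volume growth no moment condition is needed.

The proof rests on a two-sided operator inequality between the generator and a function of the Laplace--Beltrami operator, whose sharp form characterizes lower Ricci bounds. We also obtain a recurrence test extending those of Chung--Fuchs and Varopoulos, and bounds of Li--Yau type for transition densities. Nothing is assumed about sectional curvature, injectivity radius or conjugate points.
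\end{abstract}

\maketitle

\section{Introduction}

The long-time behaviour of a \levy{} process on $\RR^n$ is well understood. Recurrence is decided by the Chung--Fuchs test~\cite{Ber}. By the Choquet--Deny theorem, bounded harmonic functions are constant unless the process lives on a proper closed subgroup~\cite{CD,AdTEJ}, and this Liouville property requires no moment assumption. There is a parallel theory for Brownian motion on a complete Riemannian manifold with non-negative Ricci curvature: it does not explode and has the Liouville property~\cite{Yau78,Yau75}, its recurrence is decided by a volume test~\cite{Var}, and its density obeys the Li--Yau bounds~\cite{LY}. The two classes of processes have a common generalization. Applebaum and Estrade~\cite{AE} developed isotropic \levy{} processes onto Riemannian manifolds by means of a Marcus stochastic differential equation (SDE). Mijatovi\'c and Mramor~\cite{MM} extended the construction to manifolds with a connection and characterized it through the generator. The resulting process jumps along geodesics and is defined up to an explosion time. We ask whether Ricci curvature governs its global behaviour, as it does for Brownian motion.

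Most earlier work concerns compact manifolds. Sunada~\cite{Sun} studied ergodicity of geodesic random walks. Applebaum and Shewell Brockway~\cite{ASB} proved that the spectrum is discrete when there is a Brownian part, and asked about the pure-jump case. The stable generator was analysed microlocally on spheres, tori and Anosov manifolds in~\cite{CGLT}, and in the presence of conjugate points in~\cite{Tul}. In the non-compact case, Kai~\cite{Kai} proved transience and non-explosion under pinched negative sectional curvature. The difficulty with a Ricci bound is that comparison geometry controls a geodesic only while it minimizes distance, whereas a jump follows it through cut and conjugate points. The regularity theory of non-local Dirichlet forms~\cite{CKW,Liu} allows singular jump kernels, but it takes a Poincar\'e inequality and power-law scaling as hypotheses.

This paper makes two contributions, both for drivers whose \levy{} measure has a radially non-increasing density. \textbf{(I)}~We prove the Liouville property under non-negative Ricci curvature and find how heavy the tails may be. A finite moment of order $|z|^{1/(\log\log|z|)^\gamma}$ is sufficient if $\gamma<1$ (Theorem~\ref{thm:main}) and is not sufficient if $\gamma>1$ (Theorem~\ref{thm:counter}). So the natural common extension of the theorems of Choquet--Deny and Yau is false, even when all logarithmic moments are finite. It is true under Euclidean volume growth. (For a failure of the Choquet--Deny theorem on nilpotent Lie groups, see~\cite{BF}.) \textbf{(II)}~We show that the generator is comparable, as a quadratic form, to the Euclidean characteristic exponent evaluated at $\sqrt{-\Delta}$ (Theorem~\ref{thm:gen}). This gives an exact recurrence test and answers the question of~\cite{ASB} for our class of drivers.

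For (II) we write the Dirichlet form as a function of the geodesic vector field. Bochner's formula controls two derivatives along the geodesic flow in $L^2$, and by duality this bounds the form from below. A similar use of Bochner's formula underlies the space-time Poincar\'e inequalities for kinetic equations in~\cite{AAMN,CLW} and, on manifolds, in the work of Eberle and L\"orler~\cite{EL}, which is the closest antecedent of this step.

Comparison of forms cannot by itself give (I), because subordinate Brownian motions have the Liouville property whatever their tails. Instead we bound from below the probability that two copies of the process can be coupled at one given scale (Theorem~\ref{thm:minor}), and then show that these probabilities have an unbounded sum over suitable scales. The counterexample uses the fact that positive Ricci curvature can trap geodesics. Starting from the warped products of Nabonnand~\cite{Nab} and Wei~\cite{Wei}, we build a manifold with two thin channels leading to infinity. A long jump moves the process far along its channel but only a little across it.

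Section~\ref{sec:results} contains the definitions and the main results. Section~\ref{sec:examples} treats stable processes, compact manifolds and the manifold with two channels. The proofs are in Section~\ref{sec:proofs}, and Appendix~\ref{app} lists the facts from comparison geometry that they use.

\section{\levy{} processes under a lower Ricci bound}\label{sec:results}

Let $M$ be a complete connected Riemannian manifold of dimension $n\ge2$ without boundary. We write $B(p,r)$ for a metric ball and $V(p,r)$ for its volume, fix $o\in M$ and put $\rho=\dist(o,\cdot)$. Densities, integrals and $L^p$ norms refer to the Riemannian volume. Unless stated otherwise, the positive constants $c,C$ and those implicit in $\asymp$ depend only on $n$. Inequalities between self-adjoint operators are meant in the sense of quadratic forms.

\subsection{Unimodal \levy{} processes}
Let $\mu_a$ be the uniform probability measure on $\{|z|<a\}\subset\RR^n$. A \levy{} measure $\nu$ has a radially non-increasing density if and only if
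\begin{equation}\label{eq:mix}
\nu=\int_{(0,\infty)}\mu_a\,\Lambda(\mathrm{d} a)\quad\text{for a measure $\Lambda$ with}\quad\int\min\{1,a^2\}\,\Lambda(\mathrm{d} a)<\infty .
\end{equation}

\begin{defn}
Let $Y$ be a non-constant \levy{} process on $\RR^n$ with triplet $(\sigma^2I_n,\nu,0)$, where $\nu$ satisfies~\eqref{eq:mix}. Let $U$ solve the Marcus SDE $\mathrm{d} U_t=H_i(U_{t-})\diamond\mathrm{d} Y^i_t$ on the orthonormal frame bundle, where $H_1,\dots,H_n$ are the fundamental horizontal vector fields of the Levi-Civita connection. The projection $X$ of $U$ to $M$ is called a \emph{unimodal \levy{} process on $M$}.
\end{defn}

This is a \levy{} process in the sense of~\cite{AE,MM}. The driver may be any subordinate Brownian motion, for example a rotationally invariant stable process. Using~\eqref{eq:mix}, we mark each jump with its \emph{type} $a$. The generator of $X$ is
\[
\LL f=\frac{\sigma^2}{2}\Delta f+\int(A_af-f)\,\Lambda(\mathrm{d} a),\qquad A_af(p)=\int_{T_pM}f(\Exp_pz)\,\mu_a(\mathrm{d} z).
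\]
Let $P_t$ be the transition function of $X$ and define $\Psi$ by $\E e^{i\xi\cdot Y_1}=e^{-\Psi(|\xi|)}$. Put
\[
k(r)=\frac1{r^2}\Big((n+2)\sigma^2+\int_{(0,r]}a^2\Lambda(\mathrm{d} a)\Big),\qquad h(r)=k(r)+\Lambda((r,\infty)).
\]
The function $h$ is positive, continuous and non-increasing, $r^2h(r)$ is non-decreasing, and $h(r)\asymp\Psi(1/r)$ by~\eqref{eq:Xi} below. Conservativeness of symmetric jump forms under volume conditions is known~\cite{MUW}. We need the following version for the solution of the SDE.

\begin{prop}\label{prop:basic}
Suppose that $\Ric$ is bounded below. Then $X$ does not explode from any starting point, and $P_t$ is symmetric. The singular part of $P_t(p,\cdot)$ has mass at most $e^{-t\nu(\RR^n)}$, and it vanishes if $\sigma>0$.
\end{prop}

\subsection{The Liouville property}
A bounded Borel function $u$ is \emph{harmonic} if $P_tu=u$ for all $t>0$. By It\^o's formula and non-explosion, this includes all bounded $C^2$ solutions of $\LL u=0$. Consider the condition
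\begin{equation}\label{eq:moment}
\int_{|z|>e^e}|z|^{1/(\log\log|z|)^{\gamma}}\,\nu(\mathrm{d} z)<\infty .\tag{M$_\gamma$}
\end{equation}
It holds for every $\gamma>0$ if $\E|Y_1|^\varepsilon<\infty$ for some $\varepsilon>0$.

\begin{thm}\label{thm:main}
Let $\Ric\ge0$ and let $X$ be a unimodal \levy{} process on $M$. Assume that
\begin{enumerate}[(a)]
\item \eqref{eq:moment} holds for some $\gamma\in(0,1)$, or
\item $M$ has Euclidean volume growth, i.e.\ $\inf_{r>0}r^{-n}V(o,r)>0$.
\end{enumerate}
Then $\|P_t(p,\cdot)-P_t(p',\cdot)\|_{\mathrm{TV}}\to0$ as $t\to\infty$ for all $p,p'\in M$. In particular, every bounded harmonic function is constant.
\end{thm}

\begin{thm}\label{thm:counter}
There exist a complete metric on $\RR^{41}$ with $\Ric>0$ and a unimodal \levy{} process on this manifold which has a non-constant bounded continuous harmonic function, and for which
\[
\int_{|z|>e^e}|z|^{c/\log\log|z|}\,\nu(\mathrm{d} z)<\infty\quad\text{for some }c>0 .
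\]
In particular, \eqref{eq:moment} holds for every $\gamma>1$.
\end{thm}

\begin{remark}
\begin{enumerate}[(i)]
\item We do not decide the borderline case $\gamma=1$, and we have not optimized the dimension in Theorem~\ref{thm:counter}.
\item Some condition on the distribution of jump lengths is needed in Theorem~\ref{thm:main}: on the unit sphere, a compound Poisson process with jumps of length $2\pi$ never moves.
\end{enumerate}
\end{remark}

\subsection{Comparison of the generator with the Laplace--Beltrami operator}
Let $S_r$ be the Markov operator of one geodesic step whose direction is uniform and whose length is exponential with mean $r$. Put $D=-\Delta/n$ and $\kappa=3n/(n+2)\in(1,3)$.

\begin{thm}\label{thm:gen}
Let $K\ge0$ and $K'=2K/(n+2)$.
\begin{enumerate}[(a)]
\item We have $\Ric\ge-K$ if and only if
\begin{equation}\label{eq:sharp}
\frac{r^2D}{1+r^2(\kappa D+K')}\le I-S_r\le\frac{r^2D}{1+r^2D}\qquad\text{for all }r>0.
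\end{equation}
\item If $\Ric\ge-K$, the $L^2$-generator of every unimodal \levy{} process satisfies
\[
c\,\frac{-\Delta}{K-\Delta}\,\Psi(\sqrt{-\Delta})\le-\LL\le C\,\Psi(\sqrt{-\Delta}),
\]
where the fraction is read as $1$ if $K=0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:rec}
Let $\Ric\ge0$ and let $f\in C_c(M)$ be non-negative and non-zero. Then $X$ is transient, in the sense that $\int_0^\infty\langle P_tf,f\rangle\dd t<\infty$, if and only if
\[
\int_1^\infty\frac{\mathrm{d} r}{r\,V(o,r)\,\Psi(1/r)}<\infty .
\]
\end{cor}

For $M=\RR^n$ this is the Chung--Fuchs test, and for $\nu=0$ it is the test of Varopoulos.

\subsection{Minorization at a single scale}
The next theorem is the main step towards Theorem~\ref{thm:main}. The parameter $L$ measures how slowly $h$ may vary below the scale $R$. The critical value of $\gamma$ comes from the nearly linear dependence of the exponent on $L$. Let $m_R$ denote the probability density proportional to $e^{-\rho/R}$, and also the corresponding measure.

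\begin{thm}\label{thm:minor}
There are constants $C_1,C_2\ge1$, depending only on $n$, with the following property. Let $\Ric\ge0$, and let $R>0$, $L\ge2$ and $q\in\N$ satisfy
\begin{align}
h(Re^{-iL})&>4^ih(R)\quad\text{for }1\le i\le q,\label{eq:H1}\\
k(R)+L\,\Lambda((R/2,R])&>h(R)/8.\label{eq:H2}
\end{align}
Let $f$ be a probability density on $B(o,R)$ with $V(o,R)\|f\|_2^2\le e^{2nqL}$. Then
\[
\int_EP_tf\ge\exp\big(-C_2\,t\,h(R)\log L\big)\qquad\text{whenever }m_R(E)\ge\tfrac14\text{ and }t\,h(R)>C_1L.
\]
\end{thm}

\begin{cor}\label{cor:density}
Let $\Ric\ge0$. Suppose that $h(s)\ge c_0(r/s)^\beta h(r)$ for all $0<s\le r$ and some $c_0,\beta>0$, and define $r_t$ by $t\,h(r_t)=1$. Then $X$ has a symmetric transition density $p_t$ with
\[
p_t(x,y)\ge\frac{c}{V(x,r_t)}\ \text{ if }\dist(x,y)<c\,r_t,\qquad p_t(x,y)\le\frac{C}{\inf_{p\in M}V(p,r_t)}\ \text{ for all }x,y.
\]
Here $c$ and $C$ depend only on $n$, $c_0$ and $\beta$.
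\end{cor}

\section{Examples}\label{sec:examples}

\subsection{Stable processes}
Let $\Ric\ge0$ and $\Psi(\xi)=\xi^\alpha$ with $0<\alpha<2$. Then $X$ has the Liouville property, it is transient if and only if $\int_1^\infty r^{\alpha-1}V(o,r)^{-1}\dd r<\infty$, and Corollary~\ref{cor:density} applies with $r_t$ comparable to $t^{1/\alpha}$. Here $-\LL$ is a constant multiple of $\int_0^\infty(I-S_r)r^{-1-\alpha}\dd r$. Integrating~\eqref{eq:sharp} gives $c_*\kappa^{\alpha/2-1}(-\Delta)^{\alpha/2}\le-\LL\le c_*(-\Delta)^{\alpha/2}$ with $c_*=c_*(n,\alpha)$. The case $M=\RR^n$ shows that $1\le c_*\le\kappa^{1-\alpha/2}$. Hence, in every dimension,
\[
\tfrac13(-\Delta)^{\alpha/2}\le-\LL\le3(-\Delta)^{\alpha/2}.
\]
There is no pointwise analogue, since on the sphere the jump kernel is singular at antipodal points~\cite{CGLT}.

\subsection{Compact manifolds}
Let $M$ be any compact manifold and choose $K$ with $\Ric\ge-K$. Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-\Delta$. By Theorem~\ref{thm:gen}, the min-max values of $-\LL$ satisfy
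\[
\frac{c\,\lambda_1}{K+\lambda_1}\,\Psi(\sqrt{\lambda_j})\le\lambda_j(-\LL)\le C\,\Psi(\sqrt{\lambda_j}),\qquad j\ge0.
\]
So $\LL$ has compact resolvent if and only if $Y$ is not compound Poisson. By Weyl's law, $P_t$ is of trace class for every $t>0$ if and only if $\Psi(\xi)/\log\xi\to\infty$. This settles, for unimodal drivers, the question at the end of~\cite{ASB}.

\subsection{A manifold with two channels}\label{sec:channels}
Let $B$ be $\RR^{20}$ with the metric $\mathrm{d} r^2+\varphi(r)^2g_{\mathbb S^{19}}$, where $\varphi(r)=r(1+r^2)^{-1/4}$ as in~\cite{Wei}. Put $w=\sqrt{1+r^2}$ and $u=\log w$. On $B\times B$, write $w_i$ and $u_i$ for these functions of the $i$-th factor. Fix a smooth even function $\vartheta$ with $0\le\vartheta''\le2$ and $\vartheta(x)=|x|$ for $|x|\ge1$. Then
\[
W=\tfrac12\big(u_1+u_2-\vartheta(u_1-u_2)\big)
\]
is a smoothing of $\min\{u_1,u_2\}$. Let $M_*=B\times B\times\RR$ carry the complete metric $g_B\oplus g_B+e^{-2W}\mathrm{d} y^2$.

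\begin{prop}\label{prop:ricci}
The manifold $M_*$ has positive Ricci curvature.
\end{prop}

The channels are the disjoint sets $\Omega_1=\{w_1>ew_2\}$ and $\Omega_2=\{w_2>ew_1\}$, which are exchanged by an isometry. On $\Omega_1$ we have $W=u_2$. There $M_*$ coincides with the Riemannian product
\[
M'=B\times\big(B\times\RR,\ g_B+w^{-2}\mathrm{d} y^2\big).
\]

\begin{lemma}\label{lem:geo}
Let $v$ be a unit tangent vector of $M'$. At its base point, let $e_1$ be a unit vector tangent to the first factor and orthogonal to $\nabla w_1$, and let $e_2$ be the unit vector along $\partial_y$. Put $\xi=\log\big(8|\langle v,e_1\rangle|^{-3}|\langle v,e_2\rangle|^{-1}\big)$. Along the geodesic $s\mapsto\Exp(sv)$, $s\ge0$,
\[
w_2(s)\le e^{\xi}w_2(0),\qquad w_1(s)\ge e^{-\xi}\max\{w_1(0),s\}.
\]
\end{lemma}

Thus a jump of any length multiplies $w_2$ by a factor of order one, while $w_1$ keeps up with the longest jump so far. If the record jumps grow fast enough, $w_2$ never catches up with $w_1$. This is the mechanism behind Theorem~\ref{thm:counter}.

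\section{Proofs}\label{sec:proofs}

\subsection{The Dirichlet form and the proof of Proposition~\ref{prop:basic}}\label{sec:form}
Let $\pi\colon SM\to M$ be the unit sphere bundle, with the Liouville measure normalized so that $f\mapsto F=f\circ\pi$ is an isometry of $L^2$ spaces. The geodesic flow $\phi_s$ acts unitarily on $L^2(SM)$. Let $\G$ be its skew-adjoint generator, and put
\[
\psi(\xi)=\frac{n\sigma^2\xi^2}{2}+\int\big(1-\cos(\xi|z|)\big)\nu(\mathrm{d} z),\qquad\EE(f)=\|\psi(i\G)^{1/2}F\|_2^2\in[0,\infty].
\]
The form $\EE$ is closed and densely defined on $L^2(M)$. Let $T_t$ be its semigroup.

We call $X$ \emph{finite} if $\sigma=0$ and $\Lambda$ is finite. Then $\LL$ is bounded and $\EE(f)=-\langle\LL f,f\rangle$. Since $v\mapsto-\phi_sv$ preserves the Liouville measure, each $A_a$ is symmetric, and so is the measure $J(\mathrm{d} x,\mathrm{d} y)=\mathrm{d} x\int A_a(x,\mathrm{d} y)\Lambda(\mathrm{d} a)$. Hence
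\begin{equation}\label{eq:cutoff}
\begin{split}
\int\chi^2u\,\LL u&=\frac12\iint\Big[u(x)u(y)\big(\chi(x)-\chi(y)\big)^2-\big((\chi u)(x)-(\chi u)(y)\big)^2\Big]\dd J\\
&\le\frac12\iint u(x)^2\big(\chi(x)-\chi(y)\big)^2\dd J,
\end{split}
\end{equation}
provided that $\chi$ is bounded and $u\in L^2$, or that $\chi\in C_c(M)$ and $u$ is bounded.

We approximate a general $X$ by the finite processes $X^l$ with
\[
\Lambda^l=\Lambda|_{(2^{-l},\infty)}+(n+2)\sigma^24^l\delta_{2^{-l}} .
\]
Their functions $h$ and $k$ converge to those of $X$ from below. Their functions $\psi$ increase to that of $X$, because $1-\cos2x\le4(1-\cos x)$. By the monotone convergence theorem for closed forms~\cite{Sim}, $P^l_t\to T_t$ strongly in $L^2$.

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
We also prove that $P_t=T_t$. Conjugate points are isolated along each geodesic, so $\Exp_p$ is a local diffeomorphism off a null set. Hence $A_a(p,\cdot)$ is absolutely continuous for every $p$.

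Suppose first that $\Lambda$ is carried by $(0,1]$. Let $\tau_R$ and $\tau_R^l$ be the first times at which $\rho(X)$ and $\rho(X^l)$ exceed $R$. Multiply the fields $H_i$ by a smooth compactly supported function equal to $1$ over $B(o,R+2)$. This does not change the processes up to these times. By Taylor's formula, the modified generators converge uniformly on each $C_c^\infty$ function. These functions form a core, because the modified SDE has bounded jumps and generates a smooth flow~\cite{AK}. So the modified processes converge in law~\cite[Thms.~1.6.1 and~4.2.5]{EK}. It follows that
\begin{equation}\label{eq:lsc}
\PP_x(\tau_R<t)\le\liminf_{l}\PP_x(\tau^l_R<t),
\end{equation}
and that $P^l_tf(x)\to P_tf(x)$ for $f\in C_c(M)$ whenever $X$ does not explode from $x$.

By volume comparison there is $\beta\ge1$ with $\varepsilon_R:=e^{-2\beta R}V(o,R+1)\to0$. Put $\lambda=2\beta^2e^{2\beta}h(1)$, $u(x)=\E_xe^{-\lambda\tau^l_R}$ and $\chi=(e^{-\beta\rho}-e^{-\beta R})_+$. Then $\LL^lu=\lambda u$ where $\chi>0$. A jump of type $a$ from $x$ changes $\chi$ by at most $\beta e^\beta a\big(\chi(x)+e^{-\beta R}1_{\{\rho(x)<R+1\}}\big)$. So~\eqref{eq:cutoff} gives $\lambda\int\chi^2u^2\le\frac\lambda2(\int\chi^2u^2+\varepsilon_R)$, that is, $\int\chi^2u^2\le\varepsilon_R$. By~\eqref{eq:lsc} and Fatou's lemma,
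\[
\int\chi(x)^2\,\PP_x(\tau_R<t)^2\dd x\le e^{2\lambda t}\varepsilon_R .
\]
Letting $R\to\infty$ shows that $X$ does not explode from almost every point.

If $\Lambda$ is infinite, the first jump of type greater than $\delta$ precedes explosion with probability tending to $1$ as $\delta\to0$. The position after this jump has an absolutely continuous law, so $X$ does not explode from any point. If $\Lambda$ is finite, the same holds by interlacing, because Brownian motion does not explode~\cite{Yau78}. Thus $P_t=T_t$.

For general $\Lambda$ we add the jumps of type greater than $1$. This is an interlacing for $X$ and a bounded perturbation for $T_t$, and both are given by the same Dyson series. So $X$ does not explode and $P_t=T_t$. Being symmetric, $P_t$ preserves absolute continuity. Hence only paths without jumps contribute to the singular part of $P_t(p,\cdot)$, and they do not contribute if $\sigma>0$.
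\end{proof}

The next lemma is the usual estimate of Davies; compare~\cite{CKS}.

\begin{lemma}\label{lem:davies}
Let $\Ric\ge0$. If $\Lambda$ is carried by $(0,\ell]$ and $g\ge0$ is $\ell^{-1}$-Lipschitz, then $\|e^gP_tf\|_2\le e^{2th(\ell)}\|e^gf\|_2$.
\end{lemma}

\begin{proof}
By approximation we may assume that $g$ is bounded and $X$ is finite. A jump of type $a$ from $x$ changes $\chi=e^g$ by at most $2\chi(x)a/\ell$. Hence~\eqref{eq:cutoff} gives $\frac{\mathrm d}{\mathrm dt}\|\chi P_tf\|_2^2\le4h(\ell)\|\chi P_tf\|_2^2$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:gen} and Corollary~\ref{cor:rec}}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
(a) Let $u\in C_c^\infty(M)$ and $\bar u=u\circ\pi$. Then $\G\bar u(v)=\langle\nabla u,v\rangle$ and $\G^2\bar u(v)=\Hess u(v,v)$. By~\eqref{eq:sphere} and~\eqref{eq:bochner}, we have $-\langle F,\G^2\bar u\rangle=\langle f,Du\rangle$ for $f\in L^2$, and
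\begin{equation}\label{eq:fourth}
\|\G\bar u\|_2^2=\langle Du,u\rangle,\qquad\|\G^2\bar u\|_2^2=\kappa\|Du\|_2^2-\frac{2}{n(n+2)}\int\Ric(\nabla u,\nabla u).
\end{equation}
Suppose that $\Ric\ge-K$ and put $D'=\kappa D+K'$. Then
\begin{equation}\label{eq:G2}
\|\G^2\bar u\|_2^2\le\langle Du,D'u\rangle .
\end{equation}
As $C_c^\infty(M)$ is a core for $\Delta$, this bound and the two identities involving only $D$ extend to the domain of $\Delta$.

Put $Q=-r^2\G^2\ge0$. By the spectral theorem $\langle(I-S_r)f,f\rangle=\langle Q(1+Q)^{-1}F,F\rangle$. Completing the square in two ways gives, for $u$ in the domain of $\Delta$,
\[
2\langle F,Q\bar u\rangle-\langle Q\bar u,\bar u\rangle-\|Q\bar u\|_2^2\le\langle Q(1+Q)^{-1}F,F\rangle\le\|F-\bar u\|_2^2+\langle Q\bar u,\bar u\rangle .
\]
Taking $u=(1+r^2D)^{-1}f$ on the right proves the upper bound in~\eqref{eq:sharp}. By~\eqref{eq:G2}, the left side is at least $r^2\langle Du,2f-(1+r^2D')u\rangle$. Taking $u=(1+r^2D')^{-1}f$ proves the lower bound.

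Conversely, test the lower bound in~\eqref{eq:sharp} on $u\in C_c^\infty(M)$ and expand as $r\to0$. The terms of order $r^2$ agree, and those of order $r^4$ give~\eqref{eq:G2}. By~\eqref{eq:fourth}, $\int(\Ric(\nabla u,\nabla u)+K|\nabla u|^2)\ge0$. Take $u=\lambda^{-1}\chi\sin(\lambda g)$ and $u=\lambda^{-1}\chi\cos(\lambda g)$ with $\chi,g\in C_c^\infty(M)$, add, and let $\lambda\to\infty$. This gives $\int\chi^2(\Ric(\nabla g,\nabla g)+K|\nabla g|^2)\ge0$, so $\Ric\ge-K$.

(b) Under $\mu_1$, both $|z|$ and the coordinate $z_1$ are bounded and have densities. So the means of $1-\cos(\xi|z|)$ and $1-\cos(\xi z_1)$ are both comparable to $\min\{1,\xi^2\}$. Therefore
\begin{equation}\label{eq:Xi}
\psi(\xi)\asymp\Psi(\xi)\asymp h(1/\xi)\asymp\Xi(\xi^2),\qquad\Xi(\lambda):=\sigma^2\lambda+\int\frac{a^2\lambda}{1+a^2\lambda}\,\Lambda(\mathrm{d} a).
\end{equation}
By the spectral theorem for $\G$,
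\[
\EE(f)\asymp\sigma^2\lim_{r\to0}r^{-2}\langle(I-S_r)f,f\rangle+\int\langle(I-S_a)f,f\rangle\,\Lambda(\mathrm{d} a).
\]
By~\eqref{eq:sharp}, this lies between the forms of $(D/D')\,\Xi(D')$ and $\Xi(D)$. Since $\Xi(D')\ge\Xi(D)$ and $\Xi(\lambda/n)\asymp\Xi(\lambda)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rec}]
If $M$ is compact, both integrals diverge. Otherwise, note that $\Xi$ is a Bernstein function. Its renewal function $\mathcal U$ satisfies $1/\Xi(\lambda)=\int e^{-\lambda t}\dd\mathcal U(t)$ and $\mathcal U(t)\asymp1/\Xi(1/t)$~\cite[Ch.~III, Prop.~1]{Ber}. Inversion reverses operator inequalities, so Theorem~\ref{thm:gen} gives
\[
\int_0^\infty\langle P_tf,f\rangle\dd t=\lim_{\varepsilon\to0}\langle(\varepsilon-\LL)^{-1}f,f\rangle\asymp\int\langle e^{t\Delta}f,f\rangle\dd\mathcal U(t).
\]
By (A3) and (A1), for $t\ge1$ the integrand is comparable to $\int_{\sqrt t}^\infty\frac{\mathrm{d} r}{rV(o,r)}$, with constants depending on $f$. Fubini's theorem and $\mathcal U(r^2)\asymp1/\Psi(1/r)$ finish the proof.
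\end{proof}

\subsection{Proof of Theorem~\ref{thm:minor}}
In this subsection and the next, $\Ric\ge0$. We need a Nash inequality and a weighted Poincar\'e inequality.

\begin{lemma}\label{lem:nash}
For $s>0$ and $f\in L^2$,
\[
\|f\|_2^2\le\frac{C\,\EE(f)}{h(s)}+C\Big(\int|f(x)|\,V(x,s)^{-1/2}\dd x\Big)^2 .
\]
\end{lemma}

\begin{proof}
We have $\Xi(\lambda)\ge\Xi(s^{-2})\min\{1,s^2\lambda\}\ge c\,h(s)(1-e^{-2s^2\lambda})$. So Theorem~\ref{thm:gen} gives $\EE(f)\ge c\,h(s)(\|f\|_2^2-\|e^{s^2\Delta}f\|_2^2)$. Now bound $\|e^{s^2\Delta}f\|_2$ by Minkowski's inequality and (A3).
\end{proof}

\begin{lemma}\label{lem:poincare}
Let $m=m_R$ and $0<a\le R$. For every $f\in L^2(m)$,
\[
\Var_m(f)\le C\,\frac{R^2}{a^2}\iint\big(f(x)-f(y)\big)^2m(x)\,A_a(x,\mathrm{d} y)\dd x .
\]
\end{lemma}

\begin{proof}
Rescale so that $R=1$, and write $\|\cdot\|_m$ for the norm with weight $m$, on $M$ or on $SM$. Note that $\nabla m=-m\nabla\rho$.

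\emph{Step 1: the Poincar\'e inequality for the gradient} (compare~\cite{BBCG}). Let $g$ be Lipschitz and compactly supported, and let it vanish on $B(o,2n)$. Testing the Laplacian comparison in (A2) against $g^2m$ gives
\[
\int g^2m-2\int g\langle\nabla g,\nabla\rho\rangle m\le\frac12\int g^2m,
\]
so $\|g\|_m\le4\|\nabla g\|_m$. By completeness, compact support is not needed. Given $u\in H^1(m)$, take $g=\min\{1,(\rho-2n)_+\}(u-u_0)$, where $u_0$ is the mean of $u$ on $B(o,2n+1)$. Together with Buser's inequality on that ball, this gives $\Var_m(u)\le C\|\nabla u\|_m^2$.

\emph{Step 2: a test function.} We may assume that $\int fm=0$. By Step~1 and the Lax--Milgram theorem, there is $u\in H^1(m)$ with $\dv(m\nabla u)=fm$ and $\|\nabla u\|_m\le C\|f\|_m$. Then $\Delta u=f+\langle\nabla\rho,\nabla u\rangle$, so $u\in H^2_{\mathrm{loc}}$ and $\|\Delta u\|_m\le C\|f\|_m$. Let $\chi$ be a compactly supported $1$-Lipschitz function with values in $[0,1]$. Integrating~\eqref{eq:bochner} against $\chi^2m$, after smooth approximation of $u$, gives
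\[
\|\chi\Hess u\|_m^2\le\|\Delta u\|_m^2+3\|\nabla u\|_m\big(\|\chi\Hess u\|_m+\|\Delta u\|_m\big).
\]
Letting $\chi\uparrow1$ yields $\|\Hess u\|_m\le C\|f\|_m$. On $SM$ define $Z(v)=m\langle\nabla u,v\rangle$. Its derivative along the flow is
\[
\G Z(v)=m\Hess u(v,v)+\langle\nabla m,v\rangle\langle\nabla u,v\rangle,
\]
which has fibre average $fm/n$. Moreover $\|Z/m\|_m+\|\G Z/m\|_m\le C\|f\|_m$.

\emph{Step 3: duality.} Put $\delta(s)=\|F\circ\phi_s-F\|_m$. By invariance of the Liouville measure, the derivative of $\int(F\circ\phi_s)Z$ in $s$ is $-\int(F\circ\phi_s)\G Z$. Hence
\[
\frac1n\|f\|_m^2=\int F\,\G Z=\int_0^1\!\!\int(F-F\circ\phi_s)\,\G Z\dd s-\int(F\circ\phi_1-F)\,Z .
\]
By Step~2, $\|f\|_m\le C\sup_{0\le s\le1}\delta(s)$.

The double integral in the lemma equals $I=\int_0^a\delta(s)^2ns^{n-1}a^{-n}\dd s$. The function $\delta$ is even and satisfies $\delta(s+t)\le\delta(s)+e^{|s|/2}\delta(t)$. For $0\le s\le a/4$, average $\delta(s)\le\delta(s+t)+e^{1/2}\delta(t)$ over $t\in[a/2,3a/4]$ to get $\delta(s)\le C\sqrt I$. Dividing any $s\le1$ into $\lceil4/a\rceil$ equal parts gives $\delta(s)\le C\sqrt I/a$.
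\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
The strict inequalities in the hypotheses hold for $X^l$ when $l$ is large. The probability densities $P^l_tf$ converge to $P_tf$ in $L^2$, hence in $L^1$ by Scheff\'e's lemma. So we may assume that $X$ is finite. Conditions~\eqref{eq:H1} and~\eqref{eq:H2} and the bound on $f$ persist when $L$ is increased. At the cost of changing $C_1$ and $C_2$, we may therefore assume that $L$ exceeds a large constant depending on $n$. Write $H=h(R)$, $V=V(o,R)$ and $m=m_R$.

\emph{Step 1: spreading the density.} Let $A=A(n)\ge1$ be a constant fixed below, and let $A'=2A+2n+4$. For $1\le i\le q$ put
\[
s_i=Re^{-iL},\qquad\ell_i=2^{-i/2}R,\qquad t_i=4^{-i}AL/H .
\]
Define $\varrho_q=1$ and $\varrho_{i-1}=\varrho_i+A'(i+1)L2^{-i/2}$, so that $\varrho_0\le CL$. Starting from $f_q=f$, we construct probability densities $f_i$ on $B(o,\varrho_iR)$ such that
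\begin{equation}\label{eq:induct}
V\|f_i\|_2^2\le e^{2n(i+1)L}\quad(i\ge0),\qquad P_{t_i}f_i\ge(1-2^{-i-1})e^{-2^{-i}AL}f_{i-1}\quad(i\ge1).
\end{equation}

Given $f_i$, let $u_t$ be the density of the process started from $f_i$ with all jumps of type greater than $\ell_i$ removed. The removed jumps have rate at most $h(\ell_i)\le2^iH$, so $P_{t_i}f_i\ge e^{-2^{-i}AL}u_{t_i}$.

Let $g=(\rho-\varrho_iR)_+/\ell_i$. For $t\le t_i$, Lemma~\ref{lem:davies} gives $\|e^gu_t\|_2\le e^{AL+n(i+1)L}V^{-1/2}$. On $\{\rho\ge\varrho_{i-1}R\}$ we have $2g\ge A'(i+1)L+(\rho/R-\varrho_0)_+$. By Cauchy--Schwarz and (A1),
\begin{equation}\label{eq:tail}
\int_{\rho\ge\varrho_{i-1}R}u_t\,(1+\rho/R)^{n/2}\le CL^n\,e^{AL+(n-A'/2)(i+1)L}\le CL^ne^{-2(i+1)L}\le2^{-i-1}.
\end{equation}
In particular $\int u_t(1+\rho/R)^{n/2}\le CL^{n/2}$.

Apply Lemma~\ref{lem:nash} to the truncated process with $s=s_i$. By~\eqref{eq:H1}, its function $h$ at $s_i$ is at least $(4^i-2^i)H\ge4^iH/2$. By (A1), $V/V(x,s_i)\le e^{niL}(1+\rho(x)/R)^n$. So $y(t)=V\|u_t\|_2^2$ satisfies
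\[
y'(t)\le-c_14^iH\big(y(t)-CL^ne^{niL}\big)_+,\qquad t\le t_i,
\]
where $c_1=c_1(n)$ does not depend on $A$. Fix $A$ with $c_1A\ge2n+1$. Then
\[
y(t_i)\le e^{2niL-L}+CL^ne^{niL}\le\tfrac12e^{2niL}.
\]
Let $f_{i-1}$ be the normalized restriction of $u_{t_i}$ to $B(o,\varrho_{i-1}R)$. By~\eqref{eq:tail} it satisfies~\eqref{eq:induct}.

Put $t_*=\sum_it_i\le AL/H$. Since $m\ge ce^{-\varrho_0}/V$ on $B(o,\varrho_0R)$, we have shown that
\begin{equation}\label{eq:step1}
P_{t_*}f\ge\tfrac12e^{-AL}f_0,\qquad\int f_0^2/m\le e^{CL}.
\end{equation}

\emph{Step 2: a change of measure.} Note that $\Lambda((R/2,R])\le4H$. Define
\[
b(a)=\begin{cases}1,&a\le R/2,\\ \min\{L,\,4H/\Lambda((R/2,R])\},&R/2<a\le R,\\0,&a>R,\end{cases}\qquad\theta(a,x,y)=b(a)\sqrt{\frac{m(y)}{m(x)}} .
\]
Let $\widetilde X$ be the process which jumps from $x$ at rate $\theta(a,x,y)A_a(x,\mathrm{d} y)\Lambda(\mathrm{d} a)$. It is reversible with respect to $m$, and $m$ changes by a factor of at most $e$ in each of its jumps. By Lemma~\ref{lem:poincare} and~\eqref{eq:H2}, its spectral gap is at least
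\[
c\int b(a)\frac{a^2}{R^2}\,\Lambda(\mathrm{d} a)\ge cH .
\]
Start $X$ and $\widetilde X$ from $f_0$, and put $t'=t-t_*\ge(C_1-A)L/H$. If $C_1$ is large, \eqref{eq:step1} shows that the density of $\widetilde X_{t'}$ with respect to $m$ has variance at most $1/64$. Hence $\PP(\widetilde X_{t'}\in E)\ge m(E)-1/8\ge1/8$.

By Girsanov's formula for jump processes, the relative entropy of the marked path of $\widetilde X$ on $[0,t']$ with respect to that of $X$ is
\[
\mathcal H=\E\int_0^{t'}\!\!\iint(\theta\log\theta-\theta+1)(a,\widetilde X_s,y)\,A_a(\widetilde X_s,\mathrm{d} y)\,\Lambda(\mathrm{d} a)\dd s .
\]
In the three ranges of $a$, the integrand is at most $Ca^2/R^2$, $Cb(a)\log L$ and $1$, respectively. So $\mathcal H\le Ct'H\log L$. The entropy inequality $\mathcal H+\log2\ge\PP(\widetilde X_{t'}\in E)\log(1/\PP(X_{t'}\in E))$ now gives
\[
\int_EP_{t'}f_0\ge\exp(-Ct'H\log L).
\]
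Combining this with~\eqref{eq:step1} proves the theorem.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:density}}
The definitions of $h$ and $k$ give
\begin{equation}\label{eq:hk}
h(r/b)-h(r)\le(b^2-1)k(r)\quad(b\ge1),\qquad\Lambda((r/2,r])\ge k(r)-\tfrac14k(r/2).
\end{equation}

\begin{lemma}\label{lem:scale}
If $L\ge2$ and $k(R')\ge2h(R')/L$, then there is $R\in[R'/L,R']$ which satisfies~\eqref{eq:H2} and $h(R)\le7h(R')$.
\end{lemma}

\begin{proof}
Let $R$ be the first of $R',R'/2,R'/4,\dots$ at which $k(R)\ge h(R')$ or $k(R/2)\le2k(R)$. Before this point $k$ stays below $h(R')$ and more than doubles at each step. So $R\ge R'/L$, and the earlier values of $k$ sum to at most $2h(R')$. By~\eqref{eq:hk}, $h(R)\le7h(R')$. Finally, either $k(R)\ge h(R')$ or $L\Lambda((R/2,R])\ge Lk(R)/2\ge h(R')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
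By Proposition~\ref{prop:basic} and approximation in $L^1$, it suffices to prove that the non-increasing function $\|P_t(f-g)\|_1$ tends to $0$ for bounded, compactly supported probability densities $f$ and $g$. In this proof, constants other than $C_1$ and $C_2$ may depend on $M$ and $Y$.

\emph{Case (a).} Suppose that $\|P_t(f-g)\|_1\ge2\eta>0$ for all $t$. Let $N$ be large and put
\[
\alpha=\tfrac12(\log N)^{-\gamma},\qquad L=10/\alpha .
\]

\emph{Step 1: many good scales.} Let $\Phi(r)=r^{1/(\log\log r)^\gamma}$. For large $r$, $\Phi$ increases and $\Phi(r)/r^2$ decreases. So $\Phi$ is $\Lambda$-integrable at infinity by~\eqref{eq:moment}, and $\min\{1,a^2/r^2\}\le\Phi(a)/\Phi(r)$ for large $a$ and $r$. Hence $h(e^N)\le C/\Phi(e^N)=Ce^{-2\alpha N}$.

For each integer $j\in[\sqrt N,2\sqrt N]$, let $R'_j$ be the smallest $s\ge1$ with $s^\alpha h(s)=N^{-10j}$. For large $N$ it exists and is at most $e^N$. Since $h(s)\ge h(1)/s^2$ for $s\ge1$, it is at least $Le^{\sqrt N}$. By construction,
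\begin{equation}\label{eq:record}
h(s)\ge(R'_j/s)^\alpha h(R'_j)\quad\text{for }1\le s\le R'_j,\qquad h(R'_{j+1})\le N^{-10}h(R'_j).
\end{equation}
Taking $s=R'_j/2$ and using~\eqref{eq:hk} gives $k(R'_j)\ge\alpha h(R'_j)/5=2h(R'_j)/L$. Let $R_j\in[e^{\sqrt N},e^N]$ be given by Lemma~\ref{lem:scale}, and put $H_j=h(R_j)$ and $q_j=\lfloor L^{-1}\log R_j\rfloor$. By~\eqref{eq:record}, $h(R_je^{-iL})\ge e^{10i}H_j/7$ for $1\le i\le q_j$. Thus $(R_j,L,q_j)$ satisfies~\eqref{eq:H1} and~\eqref{eq:H2}. Put
\[
s_j=N^{-5}/H_j,\qquad t_j=2C_1L/H_j .
\]
Since $H_{j+1}\le7N^{-10}H_j$, the intervals $[s_j,s_j+t_j]$ are disjoint.

\emph{Step 2: the position at time $s_j$.} Let $\ell=R_j/N^2\ge1$. Then $s_jh(\ell)\le1/N$, so a jump of type greater than $\ell$ occurs before $s_j$ with probability at most $1/N$. Apply Lemma~\ref{lem:davies}, with the weight $e^{\rho/\ell}$, to the process without these jumps. Since $2\rho/\ell\ge N^2+\rho/R_j$ on $\{\rho\ge R_j\}$, and $V(o,R_j)\le Ce^{nN}$, we obtain
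\[
\int_{\rho\ge R_j}P_{s_j}f\le\frac1N+C\|e^\rho f\|_2\,e^{(nN-N^2)/2}\le\frac\eta2
\]
for large $N$. The same holds for $g$.

\emph{Step 3: coupling.} The positive and negative parts of $P_{s_j}(f-g)$ each have mass at least $\eta$, and they are dominated by $P_{s_j}f$ and $P_{s_j}g$. By Step~2 they dominate $\frac\eta2f_+$ and $\frac\eta2f_-$, where $f_\pm$ are probability densities on $B(o,R_j)$. These are bounded by $2\max\{\|f\|_\infty,\|g\|_\infty\}/\eta$. So for large $N$,
\[
V(o,R_j)\|f_\pm\|_2^2\le R_j^{2n}e^{-2nL}\le e^{2nq_jL}.
\]
Either $\{P_{t_j}f_+\le P_{t_j}f_-\}$ or its complement has $m_{R_j}$-measure at least $1/2$. Theorem~\ref{thm:minor} therefore gives
\[
\int\min\{P_{t_j}f_+,P_{t_j}f_-\}\ge\varepsilon_N:=\exp(-2C_1C_2L\log L).
\]
Hence $\|P_t(f-g)\|_1$ decreases by at least $\eta\varepsilon_N$ on $[s_j,s_j+t_j]$. Summing over $j$ gives $(\sqrt N-1)\eta\varepsilon_N\le2$. But $\gamma<1$ implies $L\log L=o(\log N)$, so $\sqrt N\varepsilon_N\to\infty$. This is a contradiction.

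\emph{Case (b).} By (a), we may assume that $\int_{a>1}a^{1/2}\Lambda(\mathrm{d} a)=\infty$. Then $I(R)=\int_{a>1}\min\{a,R\}\Lambda(\mathrm{d} a)$ tends to infinity, and $I'(R)=\Lambda((R,\infty))$ for almost every $R>1$. There are arbitrarily large $R$ with $R\Lambda((R,\infty))\ge I(R)/4$. Otherwise $I(R)=O(R^{1/4})$ and $\Lambda((R,\infty))=O(R^{-3/4})$, contrary to our assumption. Take such an $R$ and put $t=R/(20I(R))=o(R)$.

Consider the event that the first jump of type greater than $R$ occurs at a time $T\le t$, and that the types in $(1,R]$ occurring before $t$ sum to at most $R/10$. By independence and Markov's inequality, it has probability at least $(1-e^{-1/80})/2$. Condition on the times and types of all jumps of type greater than $1$. We have $\|e^\rho A_au\|_2\le e^a\|e^\rho u\|_2$. With Lemma~\ref{lem:davies}, this shows that on our event the conditional density $u$ of $X_{T-}$ satisfies
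\[
\|e^\rho u\|_2\le e^{2th(1)+R/10}\|e^\rho f\|_2 .
\]
So for large $R$, $X_{T-}\in B(o,R/2)$ with conditional probability at least $1/2$. Let $a>R$ be the type of the jump at $T$. By (A2), the conditional density of $X_T$ is at least $ca^{-n}$ on $B(o,a/2)$. This minorant is the same for $f$ and $g$, and Euclidean volume growth bounds its mass from below.

Therefore $\lim_t\|P_t(f-g)\|_1\le2(1-\varepsilon)$, where $\varepsilon>0$ does not depend on $f$ and $g$. By approximation this holds for all probability densities. Applying it to the normalized positive and negative parts of $P_s(f-g)$ gives $\lim_t\|P_t(f-g)\|_1\le(1-\varepsilon)\|P_s(f-g)\|_1$. Letting $s\to\infty$ shows that the limit is $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Constants may depend on $n$, $c_0$ and $\beta$. As $h$ is unbounded, Proposition~\ref{prop:basic} shows that $P_t(x,\cdot)$ has a density $u_t^x$. By symmetry, $p_t(x,y)=\int u^x_{t/2}u^y_{t/2}$ is a version of it.

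The scaling hypothesis and~\eqref{eq:hk} give $k\ge ch$. So we can fix $L$ such that Lemma~\ref{lem:scale} applies at every scale and~\eqref{eq:H1} holds for all $R$ and $q$. Given $t$, choose $R'$ with $t\,h(R')=5C_1L$ and let $R$ be given by that lemma. Then $cr_t\le R\le r_t$. Take $o=x$. Since $q$ is arbitrary, Theorem~\ref{thm:minor} applies, by approximation, to every probability density on $B(o,R)$. Let $y\in B(o,R)$. Apply the theorem to the normalized restriction of $u^y_\delta$ at time $t/2-\delta$, and let $\delta\to0$. This gives a constant $\varepsilon>0$ such that $P_{t/2}(y,E)\ge\varepsilon$ whenever $m_R(E)\ge1/4$. Hence $\{u^y_{t/2}<\varepsilon m_R\}$ has $m_R$-measure less than $1/4$. The same is true with $x$ in place of $y$, and for $\{m_R<c/V(o,R)\}$ if $c$ is small. Integrating over the complement of these three sets gives $p_t(x,y)\ge c/V(x,R)$.

For the upper bound, suppose that $v=\inf_pV(p,r_t)>0$. Let $f\in L^2$ be a probability density and put $y(s)=v\|P_sf\|_2^2$. By Lemma~\ref{lem:nash} and (A1), for every $r\le r_t$,
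\[
y'\le-\frac ct\Big(\frac{r_t}{r}\Big)^{\beta}\big(y-C(r_t/r)^n\big)_+ .
\]
Optimizing in $r$ gives $y'\le-cy^{1+\beta/n}/t$ while $y\ge2C$. So $y(t/4)\le C$, and this extends to all probability densities. Since $u^x_{t/2}=P_{t/4}u^x_{t/4}$, Cauchy--Schwarz gives $p_t\le C/v$.
\end{proof}

\subsection{Proofs of the results in Section~\ref{sec:channels} and of Theorem~\ref{thm:counter}}
On $B$ we have $\varphi^2=w-1/w$ and $r\varphi'/\varphi=(1+r^2/2)/w^2\in[1/2,1]$. Hence
\begin{equation}\label{eq:hess}
g_B\le\Hess(w^2)\le2g_B .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:ricci}]
The radial and tangential sectional curvatures of $B$ are
\[
-\frac{\varphi''}{\varphi}=\frac{6+r^2}{4w^4}\ge\frac1{4w^2},\qquad\frac{1-\varphi'^2}{\varphi^2}\ge\frac{1-1/w}{w-1/w}\ge\frac1{2w^2}.
\]
So $\Ric_B\ge\frac{19}{4}w^{-2}g_B$. We have $|\nabla u|\le1/w$. The radial eigenvalue of $\Hess u$ is $(1-r^2)/w^4\in[-w^{-2},w^{-2}]$, and the others lie in $[w^{-2}/2,w^{-2}]$. Thus $\Delta u\ge\frac{17}2w^{-2}$.

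Put $c_1=(1-\vartheta')/2$ and $c_2=(1+\vartheta')/2$, evaluated at $u_1-u_2$. Both lie in $[0,1]$, and
\[
\mathrm{d} W=c_1\mathrm{d} u_1+c_2\mathrm{d} u_2,\qquad\Hess W=c_1\Hess u_1+c_2\Hess u_2-\tfrac12\vartheta''(\mathrm{d} u_1-\mathrm{d} u_2)^2 .
\]
The Ricci tensor of the warped product $M_*$ has no mixed terms. On the base, with $g_i$ the metric of the $i$-th factor, it equals
\[
\Ric_{B\times B}+\Hess W-\mathrm{d} W^2\ge\Big(\frac{19}4-1-2-1\Big)\big(w_1^{-2}g_1+w_2^{-2}g_2\big)>0 .
\]
On the unit vector along $\partial_y$ it equals $\Delta W-|\nabla W|^2$, computed on $B\times B$. By symmetry assume that $w_2\le w_1$. Then $c_2\ge1/2$, and this is at least $\frac{17}4w_2^{-2}-2(w_1^{-2}+w_2^{-2})>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:geo}]
The Killing field $\partial_y$ has length $1/w_2$, and its inner product with the velocity is constant. Hence $1/w_2(s)\ge|\langle v,e_2\rangle|/w_2(0)$.

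The projection of the geodesic to the first factor is a geodesic of $B$. Put $\eta=\langle v,e_1\rangle^2$. Clairaut's relation gives
\[
w_1(s)-1/w_1(s)\ge\eta\big(w_1(0)-1/w_1(0)\big).
\]
If $w_1(s)\le w_1(0)$, this implies $w_1(s)\ge\eta w_1(0)$, and otherwise that bound is trivial. The projected arc has length $S\ge\eta^{1/2}s$, and~\eqref{eq:hess} gives $w_1(s)^2\ge S^2/2-2w_1(0)S$. If $w_1(0)\le S/8$, then $w_1(s)\ge S/2$. If not, $w_1(s)\ge\eta w_1(0)\ge\eta S/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $M=M_*$, $\sigma=0$ and
\[
\Lambda=\sum_{j\ge1}2^{-j}\delta_{R_j},\qquad R_j=(j!)^{A},
\]
where $A\ge2$ is chosen below. For large $j$ we have $\log R_j/\log\log R_j\le Aj$. So the stated moment is finite when $cA<\log2$.

We first run the process on $M'$. Its $i$-th jump has length $R_{J_i}\zeta_i$, where $\PP(J_i=j)=2^{-j}$ and $\zeta_i$ is distributed as $|z|$ under $\mu_1$. Let $\xi_i$ be the sum of $\log(1/\zeta_i)$ and the quantity $\xi$ of Lemma~\ref{lem:geo} for this jump, with $e_1$ chosen measurably. The direction is uniform, so the law of $\xi_i$ does not depend on the past. Hence the pairs $(J_i,\xi_i)$ are i.i.d.\ with independent coordinates. Also $\E e^{\xi_i/8}<\infty$.

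Let $\tau_j$ be the first $i$ with $J_i\ge j$, and put $N_j=\lceil2^{j+1}\log j\rceil$. Let $E_j$ be the event that
\[
\tau_{j+1}\le N_j,\qquad\sum_{i\le N_j,\ J_i\ge j}\xi_i\le C_0\log j,\qquad\sum_{i\le N_j,\ J_i<j}R_{J_i}\le j^3R_{j-1}.
\]
The first condition fails with probability $(1-2^{-j})^{N_j}\le j^{-2}$. The exponential moment of order $1/8$ of the first sum is at most $(1+2^{1-j}\E e^{\xi_1/8})^{N_j}\le j^C$. So there is $C_0>0$, independent of $A$, such that the second condition fails with probability at most $j^{-2}$. The last sum has mean at most $N_j2^{2-j}R_{j-1}\le CR_{j-1}\log j$, so the third condition fails with probability at most $Cj^{-3}\log j$. Fix $A=2C_0+4$, and then $j_0\ge11$ such that $E=\bigcap_{j\ge j_0}E_j$ has probability at least $3/4$.

Start at a point $p$ with $w_1=R_{j_0}$ and $w_2=1$, and suppose that $E$ occurs. Fix $j\ge j_0$. We estimate the jumps with $J_i\ge j$ by Lemma~\ref{lem:geo}. Each other jump changes $w_1$ and $w_2$ by at most $R_{J_i}$. Along the geodesic arcs of the first $\tau_{j+1}$ jumps, therefore,
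\[
w_2\le(1+j^3R_{j-1})\,j^{C_0}\le2j^{-C_0-1}R_j .
\]
At the end of jump $\tau_j$ we have $w_1\ge e^{-\xi_{\tau_j}}R_j$. So along the arcs of the jumps $i\in(\tau_j,\tau_{j+1}]$,
\[
w_1\ge j^{-C_0}R_j-j^3R_{j-1}\ge\tfrac12j^{-C_0}R_j .
\]
For $j=j_0$ this bound holds for all $i\le\tau_{j_0+1}$, by the choice of $p$. On these arcs $w_1/w_2\ge j/4>e$. Since $\tau_j\to\infty$, on $E$ every arc lies in $\Omega_1$.

The processes on $M'$ and $M_*$ can be coupled to agree until an arc leaves $\Omega_1$. So on $M_*$ the bounded harmonic function
\[
f(x)=\PP_x(X_t\in\Omega_1\text{ for all sufficiently large }t)
\]
satisfies $f(p)\ge3/4$. If $p'$ is obtained from $p$ by exchanging the two copies of $B$, then $f(p')\le1/4$. Finally, $f=\int A_af\,\Lambda(\mathrm{d} a)$. The map $\Exp_x$ depends smoothly on $x$ and is a local diffeomorphism off a null set, so $x\mapsto A_a(x,\cdot)$ is continuous in total variation. Hence $f$ is continuous.
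\end{proof}

\appendix
\section{Facts from comparison geometry}\label{app}

For a symmetric bilinear form $S$ on $\RR^n$ and a uniformly distributed unit vector $v$,
\begin{equation}\label{eq:sphere}
\E\,S(v,v)=\frac{\operatorname{tr}S}{n},\qquad\E\,S(v,v)^2=\frac{(\operatorname{tr}S)^2+2|S|^2}{n(n+2)} .
\end{equation}
Bochner's formula, in divergence form, is
\begin{equation}\label{eq:bochner}
\dv\big(\nabla_{\nabla u}\nabla u-(\Delta u)\nabla u\big)=|\Hess u|^2-(\Delta u)^2+\Ric(\nabla u,\nabla u).
\end{equation}
The following hold on a complete manifold with $\Ric\ge0$; see for example~\cite{SC}.

\begin{enumerate}[({A}1)]
\item (Bishop--Gromov.) The function $r^{-n}V(p,r)$ is non-increasing. Consequently $V(o,R)\le((R+\rho(x))/s)^nV(x,s)$ for $s\le R$, and $\int e^{-\rho/R}\asymp V(o,R)$. If $M$ is non-compact, then also $V(o,R)\ge c(R/r)^cV(o,r)$ for $r\le R$, so that $1/V(o,r)\asymp\int_r^\infty\frac{\mathrm{d} s}{sV(o,s)}$.
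\item In the sense of distributions, $\Delta\rho\le(n-1)/\rho$. Inside the cut locus the Jacobian of $\Exp_p$ is at most $1$, so the density of $A_a(p,\cdot)$ is at least $ca^{-n}$ on $B(p,a)$. Buser's inequality~\cite{Bus} states that $\int_B(u-u_B)^2\le Cr^2\int_B|\nabla u|^2$ for every ball $B$ of radius $r$, where $u_B$ is the mean of $u$ on $B$.
\item (Li--Yau~\cite{LY}.) The kernel of $e^{t\Delta}$ at $(x,y)$ lies between $c\,e^{-C\dist(x,y)^2/t}/V(x,\sqrt t)$ and $C/V(x,\sqrt t)$.
\end{enumerate}

\end{document}
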